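# Learning to Persuade a Receiver with an Unknown Updating Rule

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repeated persuasion of a receiver whose belief-updating rule belongs to no known parametric family. The sender knows the state distribution and her own payoff, and she learns about the receiver only from his actions. Pan, Zhao, Tambe and Chen obtained $O(\log\log T)$ regret for a linear rule with one unknown parameter and asked about other rules. We show that a single algorithm, given no information about the receiver, attains $O(\log\log T)$ regret against every real-analytic rule, for all finite state and action spaces. The guarantee also covers semialgebraic rules and, for almost all receiver utilities, Grether's rule and probability weighting. The rate is optimal.

We then determine how much regularity this rate needs. If a Denjoy–Carleman class of rules is quasi-analytic, its optimal rate is $\log\log T$. Otherwise no sublinear rate can be guaranteed. For rules that are $C^s$ diffeomorphisms of the simplex on $m\ge3$ states, the optimal rate is $T^{(m-2)/(m-2+s)}$ up to logarithmic factors. All bounds are for a fixed receiver as $T$ grows.

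## 1 Introduction

A system that advises people must predict how they react to evidence. The standard prediction is Bayes' rule [15], and experiments reject it in many ways. People underreact to signals, neglect base rates and overweight small probabilities [3, 13, 23]. Each departure has its own model, and the best way to disclose information depends on which model is right [8].

For example, consider a diagnostic assistant that reports the probabilities of three conditions to a physician, who then chooses a treatment. The designer sees which reports lead to which treatments, one patient at a time. She has no reason to believe that the physician follows any particular formula. If she fits the wrong one, a report just on the desired side of the fitted boundary may fall on the wrong side of the true boundary.

Pan, Zhao, Tambe and Chen [22] studied this learning problem when the formula is known. Their receiver replaces the Bayesian posterior $\nu$ by $\alpha\nu+(1-\alpha)\mu_0$, where $\mu_0$ is the prior and only $\alpha$ is unknown. They obtain $O(\log\log T)$ regret by probing from the safe side of the decision boundary, and they leave other updating models open.

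Their method rests on two facts: the posteriors inducing an action form a polytope, and one number determines all these polytopes. For a general rule, the regions are curved and may be nonconvex or disconnected. No finite set of observations determines them, and no untested posterior is known to be safe.

**Our results.** We show that the sender can keep the rate $\log\log T$ without a model of the receiver. Theorem 1 gives one algorithm that attains it against every *tame* receiver, meaning roughly that he changes action only across analytic hypersurfaces. The algorithm is not told the rule, its form, the receiver's utility, his subjective prior, or the horizon. Theorems 2 and 3 show how the optimal rate depends on the regularity of the rule.

| Updating rules | Optimal regret for a fixed receiver |
|---|---|
| Analytic, or any quasi-analytic Denjoy–Carleman class | $\Theta(\log\log T)$ |
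| $C^s$ diffeomorphisms, $m\ge 3$ states | $T^{(m-2)/(m-2+s)}$, up to logarithms |
| Any other Denjoy–Carleman class, or $C^\infty$ | No sublinear rate can be guaranteed |

The main step is a search procedure that squares its error using a bounded number of failed probes, even when the optimum lies at a corner or cusp of an unknown region. As in [22], the constants depend on the instance. Unlike the algorithm of [22], ours is not computationally efficient.

**Related work.** The earlier doubly logarithmic bounds for persuasion that we know of [11, 18, 22] all concern polyhedral action regions. Our probing builds on the pricing algorithm of Kleinberg and Leighton [16], and our receiver model is that of de Clippel and Zhang [8]. Appendix A gives a fuller comparison and credits the other tools we use.

## 2 Problem Setup

**Primitives.** The state space $\Omega$ has $m\ge2$ elements, and the action set $A$ is finite. Write $\Delta$ for the simplex of beliefs. The sender knows the state distribution $\mu_0$, whose smallest entry is $\mu_{\min}>0$, and her utility $u_S:A\times\Omega\to[0,1]$. A *scheme* is a finitely supported distribution of Bayesian posteriors with mean $\mu_0$ [15]. Distances are in the sup norm.

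**Biased belief updating.** A receiver is a fixed unknown map $a^\star:\Delta\to A$, with action regions $R_a=\{\nu:a^\star(\nu)=a\}$. In the main example he has a utility $u_R$ and an updating rule $D:\Delta\to\Delta$, and

$$a^\star(\nu)\in\arg\max_a\,\langle u_R(a,\cdot),D(\nu)\rangle .$$

A subjective prior different from $\mu_0$ can be absorbed into $D$. For such receivers we use the following condition. For linear rules it is the relevant-action convention of [22], without which regret can be linear.

**Assumption 1 (No knife-edge choices).** Every $\nu$ is a limit of posteriors at which the action $a^\star(\nu)$ is the unique maximizer.

**Regularity classes.** Let $1=M_0\le M_1\le\cdots$ with $M_j/j!$ log-convex. The *Denjoy–Carleman class* $C^M$ consists of the smooth functions $f$ that satisfy, on each compact set and for some constant $c$,

$$|\partial^\beta f|\le c^{|\beta|+1}M_{|\beta|}\quad\text{for all multi-indices }\beta.$$

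The class is *quasi-analytic* if $\sum_j M_j/M_{j+1}=\infty$. Taking $M_j=j!$ gives the real-analytic functions, and little is lost by keeping only this case in mind.

**Definition 1.** A receiver is *tame* if the following holds for some quasi-analytic class $C^M$. For each action $a$ and each $\nu\in\overline{R_a}$, there are a face $\Phi\ni\nu$ of $\Delta$ (possibly $\Delta$ itself), an open set $W\ni\nu$ in $\mathbb R^\Omega$, and $G\in C^M(W)$ such that, with $O=\Phi\cap W\cap\{G\neq0\}$:

- **(T1)** the indicator of $R_a$ is locally constant on $O$;
- **(T2)** $\nu$ lies in the closure of $R_a\cap O$.

Call $u_R$ *nondegenerate* if, on every face of $\Delta$, each action that is optimal somewhere on the face is uniquely optimal somewhere on it. Almost every $u_R$ is nondegenerate.

**Proposition 1.** A receiver is tame in each of these cases.

- (a) $D$ belongs to a quasi-analytic class on a neighborhood of $\Delta$, and Assumption 1 holds.
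- (b) Each $R_a$ is semialgebraic and lies in the closure of its interior relative to $\Delta$.
- (c) $D$ is a homeomorphism that maps each face onto itself and is analytic on the relative interior of each face, and $u_R$ is nondegenerate.

Case (a) contains the model of [22], and case (b) allows piecewise and discontinuous rules. Case (c) contains Grether's rule $D(\nu)(\omega)\propto c_\omega\nu(\omega)^\beta$ for all $c_\omega,\beta>0$. It also contains probability weighting, $D(\nu)(\omega)\propto w(\nu(\omega))$, for any increasing homeomorphism $w$ of $[0,1]$ that is analytic on $(0,1)$, such as Prelec's.

**Timing.** In round $t$ the sender chooses a scheme $\tau_t$. The state and signal are drawn, producing a posterior $\nu_t\sim\tau_t$. The sender then observes $a^\star(\nu_t)$.

**Objective and regret.** Let $V(\nu)=\langle u_S(a^\star(\nu),\cdot),\nu\rangle$ and $U(\tau)=\mathbb E_{\nu\sim\tau}V(\nu)$. Define

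$$\mathrm{OPT}=\sup_\tau U(\tau),\qquad \mathrm{Reg}_T=\sum_{t\le T}\mathbb E\,[\mathrm{OPT}-U(\tau_t)].$$

Our lower bounds allow randomized algorithms that know $T$ and $u_R$.

We use two observations throughout. First, weights $q_i\ge0$ with $\sum_iq_i\nu_i\le\mu_0$ can be *completed* to a scheme by placing the remaining mass on one posterior. Its utility is at least $\sum_iq_iV(\nu_i)$. In particular, the sender can observe any $a^\star(\nu)$ in $1/\mu_{\min}$ expected rounds.

Second, if $\lambda\ge V$ is linear and $\lambda(\mu_0)=\mathrm{OPT}$, then

$$\mathrm{Reg}_T=\mathbb E\sum_{t\le T}\big(\lambda(\nu_t)-V(\nu_t)\big). \tag{1}$$

We call the nonnegative summand the *cost* of round $t$.

## 3 Warm-up: Safe Exploration along a Curve

A *query* asks whether a point lies in an unknown set $S$, and it *fails* if the point does not. Near an optimum, successful queries are cheap and failed ones are expensive. The following form of the search in [16, 22] keeps failures rare.

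**Lemma 1 (Safe scan).** Let $z_0,\dots,z_\ell$ be points with $z_0\in S$, $z_\ell\notin S$ and $\ell\le N^d$. One can find $i$ with $z_i\in S$ and $z_{i+1}\notin S$ using at most $dN$ queries, at most $d$ of which fail.

*Proof.* Query every $N^{d-1}$-th point in order, until the first failure or the end. This leaves a segment of length at most $N^{d-1}$ that starts inside $S$ and ends outside it. Recurse. ∎

**A curved boundary.** This paragraph is informal. Suppose the receiver accepts above the graph of an analytic function $f$ of one variable, and the sender wants the lowest accepted point. By the Łojasiewicz inequality, there is an exponent $L$ such that any $h^L$-optimal point lies within $h$ of an optimum. On that window, $f$ is within $O(h^K)$ of a polynomial of degree below $K$. So $K$ scans determine $f$ there to accuracy $O(h^K)$. With $N=h^{-1/2}$, they fail $O(K^2)$ times, whatever $h$ is. Taking $K>2L$ squares the error at constant cost.

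In general the optimum may lie at a singular point, where the boundary is not a graph. The sender also knows neither $L$ nor where to start. Section 4 deals with both problems.

**Lower bound.** The lower bound of [22] is for the worst bias at each horizon. Since our upper bound is for a fixed receiver, we prove the matching statement.

**Proposition 2.** There is a binary instance of the linear model in which every algorithm, for almost every $\alpha\in[1/3,1]$, has $\mathrm{Reg}_T>\frac18\ln\ln T$ for infinitely many $T$.

## 4 General Setting: Safe Exploration without a Model

**Theorem 1 (Universal safe exploration).** Algorithm 2 uses only $\mu_0$ and $u_S$. For every tame receiver there is a constant $C$ such that its regret is at most $C\log\log T$ for all $T\ge16$.

Some dependence of $C$ on the receiver is unavoidable, since even a polynomial rule can confine the desired action to an arbitrarily small ball.

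### 4.1 Charts and queries

A *chart* consists of a cube $X=[0,1]^n$, actions $a_1,\dots,a_k$, and polynomial maps $\nu_i:X\to\Delta$ and $p_i:X\to(0,1]$ with rational coefficients. There are countably many charts. For $x\in X$, put

$$c(x)=\Big(\max_\omega\frac{\sum_ip_i(x)\nu_i(x)(\omega)}{\mu_0(\omega)}\Big)^{-1},\qquad F(x)=c(x)\sum_ip_i(x)\,\langle u_S(a_i,\cdot),\nu_i(x)\rangle .$$

The function $F$ is known, Lipschitz and semialgebraic. Let $\tau(x)$ be the completed scheme that gives weight $c(x)p_i(x)$ to $\nu_i(x)$. The unknown set is

$$S=\{x\in X:\ a^\star(\nu_i(x))=a_i\text{ for all }i\}.$$

For $x\in S$ we have $F(x)\le U(\tau(x))\le\mathrm{OPT}$. Write $\mathrm{gap}(x)=\mathrm{OPT}-F(x)$.

To query $x$, the sender plays $\tau(x)$ until all $k$ signals have occurred. This takes at most $B=\max_x\sum_i(c(x)p_i(x))^{-1}$ expected rounds. A successful query therefore has expected regret at most $B\cdot\mathrm{gap}(x)$, and a failed one at most $B$.

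**Lemma 2.** For every tame receiver, there are a chart and a smooth function $G$ near $X$, definable in the sense of Appendix C.1, such that:

1. membership in $S$ is locally constant on $\{x\in X:G(x)\ne0\}$;
2. $\sup\{F(x):x\in S,\ G(x)\neq0\}=\mathrm{OPT}$.

We call this the *good chart*. The function $G$ appears only in the analysis.

### 4.2 One safe exploration phase

Fix a chart, an integer $L\ge2$, and a scale $h$ that is a negative power of $4$. Set

$$K=3L^4,\qquad \delta=h^K,\qquad \rho=h^{4L^2}.$$

A *state at scale $h$* is a pair $(x,Q)$, where $x\in Q\subseteq S\cap\delta\mathbb Z^n$ and $Q$ lies within distance $h$ of $x$.

The *vertices* of the phase are the points of $X\cap\delta\mathbb Z^n$ within $3h$ of $x$. Two vertices are adjacent if they differ by $\delta$ in one coordinate. The *stencil* of a vertex $y$ is $Q(y)=y+\rho\{0,\dots,L\}^n$. Let $\psi(z)\in\mathbb R^\kappa$ list the monomials in $z-x$ of degree below $K$, including the constant $1$.

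The phase stores the boundary points it finds in a matrix $\Sigma$. A vertex $z$ is *clear* if

$$\psi(z)^\top\Sigma^{-1}\psi(z)\ge h^{-2}.$$

Informally, the stored points do not force the equation of the boundary to be nearly satisfied at $z$. A vertex is *reachable* if a path of clear vertices joins it to a point of $Q$.

> **Algorithm 1: SafePhase**$(x,Q,h)$
>
> 1. Set $\Sigma=\delta^2I$.
> 2. Among the vertices $y$ whose stencil consists of reachable vertices, choose one that maximizes $F(y)$. If there is none, abort.
> 3. Query the points of $Q(y)$, stopping at the first failure. If none fails, return $(y,Q(y))$.
> 4. Take a simple path of clear vertices from $Q$ to the failed point. Scan it using Lemma 1 with $N=h^{-1/2}$. Let $b$ be the returned vertex that lies in $S$.
> 5. Add $\psi(b)\psi(b)^\top$ to $\Sigma$ and go to step 2.

The phase returns a whole stencil because a single accepted point might lie in a very thin part of $S$, from which the next phase could not move. Some point of a stencil is always far enough from $\{G=0\}$, although the sender does not know which.

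Call $h$ *admissible* if

$$L\rho\le h^2,\qquad h^{-2K}>1+2K\kappa,\qquad 2K\kappa\big((L+1)^n+2n(K+1)h^{-1/2}\big)\le 1/h.$$

All small scales are admissible, and so is every scale below an admissible one. The output of a phase at an admissible scale $h$ is a state at scale $h^2$.

**Proposition 3 (Query budget).** For any receiver and any admissible $h$, SafePhase halts after at most $1/h$ queries, all within $3h$ of $x$. At most $E=2K\kappa(1+2n(K+1))$ of them fail.

In the good chart, call a state *good at scale $h$* if every $q\in Q$ has $\mathrm{gap}(q)\le h^L$ and some $q\in Q$ has $|G(q)|\ge h^{2L^3}$.

**Proposition 4 (Progress).** In the good chart there is an $L$ such that, for all sufficiently small $h$:

1. some state $(x_0,\{x_0\})$ is good at scale $h$;
2. from any state that is good at scale $h$, SafePhase returns a state that is good at scale $h^2$.

### 4.3 Choosing the chart and the exponent

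An *explorer* consists of a chart, an integer $L\ge2$, an admissible scale $h_0$, and a point $x_0\in X\cap h_0^K\mathbb Z^n$. There are countably many explorers. The algorithm follows one at a time and dismisses it when its claimed accuracy is refuted.

Enumerate the rational posteriors as $\nu^{(0)},\nu^{(1)},\dots$, and define

$$v_r=\max\Big\{\sum_{j\le r}q_jV(\nu^{(j)}):\ q\ge0,\ \sum_{j\le r}q_j\nu^{(j)}\le\mu_0\Big\}\le \mathrm{OPT}.$$

> **Algorithm 2: Universal Safe Exploration**
>
> Take the explorers in a fixed order, moving to the next whenever the current one is dismissed.
>
> Query $x_0$, and dismiss the explorer if the query fails. Otherwise set $Q_0=\{x_0\}$ and run epochs $r=0,1,\dots$ with $h_r=h_0^{2^r}$:
>
> 1. **Audit.** Observe $a^\star(\nu^{(r)})$. Dismiss the explorer if $v_r>F(x_j)+h_j$ for some $j\le r$.
> 2. **Commitment.** Play $\tau(x_r)$ for $1/h_r$ rounds.
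> 3. **Safe exploration.** Set $(x_{r+1},Q_{r+1})=\mathrm{SafePhase}(x_r,Q_r,h_r)$. Dismiss the explorer if the phase aborts.

*Proof of Theorem 1.* In the good chart, the set $\{x\in S:G(x)\neq0\}$ is relatively open in $X$, so its rational points are dense in it. For such a point the posteriors $\nu_i(x)$ are rational, so $v_r\ge F(x)$ for large $r$. By Lemma 2, $v_r\to\mathrm{OPT}$.

By Proposition 4, some explorer has $\mathrm{gap}(x_r)\le h_r^L\le h_r$ for all $r$ and never aborts. It is never dismissed. Hence the algorithm eventually settles on this explorer or an earlier one.

The receiver's answers are deterministic, so the sequence of operations is deterministic and only their durations are random. Finitely many operations precede the final explorer's first epoch. Their expected regret is a finite constant $C_0$.

The final explorer passes every audit. Since $v_r\to\mathrm{OPT}$, it has $\mathrm{gap}(x_j)\le h_j$ for every $j$. Let $\Lambda$ be the Lipschitz constant of its $F$. By Proposition 3, the expected regret of epoch $r$ is at most

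$$\frac1{\mu_{\min}}+\frac1{h_r}\,h_r+EB+\frac1{h_r}\,B(1+3\Lambda)h_r .$$

The four terms account for the audit, the commitment, the failed queries and the successful queries. Their sum is a constant $C_1$ independent of $r$.

Epoch $r$ lasts at least $4^{2^r}$ rounds, so at most $1+\log_2\log_2T$ epochs begin by time $T$. Therefore $\mathrm{Reg}_T\le C_0+C_1(1+\log_2\log_2T)$. ∎

## 5 How Much Regularity Is Needed

Let $\mathcal R(M)$ be the set of receivers that satisfy Assumption 1 and whose rule is of class $C^M$ near $\Delta$.

**Theorem 2 (Dichotomy).**

1. If $C^M$ is quasi-analytic, Algorithm 2 has regret $O(\log\log T)$ against each receiver in $\mathcal R(M)$. No algorithm has regret $o(\log\log T)$ against all of them.
2. Otherwise, there is an instance with three states and two actions with the following property. For every algorithm and every $g(T)=o(T)$, some receiver in $\mathcal R(M)$ has $\mathrm{Reg}_T\ge g(T)$ for infinitely many $T$.

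Part 1 follows from Theorem 1 and Propositions 1 and 2. In part 2, the rule is an arbitrarily small perturbation of a linear rule, and it hides valuable posteriors in very thin regions. The next theorem shows that $\log\log T$ also fails for smooth rules without thin regions.

**Theorem 3 (Finite smoothness).** Let $m\ge3$, $d=m-2$, and let $s\geq 1$ be an integer. Let $\mathcal D_s$ be the set of receivers that satisfy Assumption 1 and whose rule is a $C^s$ diffeomorphism of $\Delta$ onto itself.

1. An algorithm that knows $s$ and $T$ has regret $O(T^{d/(d+s)}\log^2T)$ against each receiver in $\mathcal D_s$.
2. There is a two-action instance with the following property. For every algorithm and every $g(T)=o(T^{d/(d+s)})$, some receiver in $\mathcal D_s$ has $\mathrm{Reg}_T\ge g(T)$ for infinitely many $T$. If $g(T)=T^{o(1)}$, the rule can be taken to be a $C^\infty$ diffeomorphism.

## 6 Extensions and Open Problems

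Noisy feedback costs at most a factor $\log T$. Suppose each recorded action is independently correct with probability at least $1/2+\gamma$, where $\gamma$ and $T$ are known. Replace each observation in Algorithm 2 by a plurality vote over $\lceil\gamma^{-2}\ln T\rceil$ repetitions. By Hoeffding's inequality, the first $T$ votes are all correct with probability at least $1-1/T$. The algorithm then performs the same operations, with each query and audit longer by a factor $O(\log T)$. Its regret is $O(\log T\log\log T)$ against every tame receiver.

Three questions remain open. Our constants are not explicit, and efficient algorithms with moderate constants for specific nonlinear families would be valuable. Theorem 1 does not cover Grether's rule when the exponent is irrational and the utility is degenerate. Finally, we assume the state distribution is known, and we do not determine the cost of learning it when action regions are curved.

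## A Related Work (Detailed Discussion)

De Clippel and Zhang [8] solve the static persuasion problem for a known distortion of posteriors. Chen et al. [7] test whether a linear bias exceeds a threshold, and Pan et al. [22] learn that bias with low regret. Theorem 1 contains the upper bound of [22], apart from its running time.

For Bayesian receivers, Feng, Tang and Xu [11] obtain $O(\log\log T)$ regret with two actions and an unknown utility. Li and Lin obtain $O(\log T)$ with an unknown prior and $O(\log\log T)$ when there are two actions [18]. They obtain $O(\log^2T)$ against a strategic receiver [19]. Bacchiocchi et al. [2] obtain $\widetilde O(\sqrt T)$ when both the state distribution and the utility are unknown. Contextual pricing achieves doubly logarithmic regret for linear valuations [20]. The standard methods for optimization with membership queries require convexity [17].

Several of our tools are adapted from other settings. Proposition 3 uses the determinant potential of linear bandits [1], in the spirit of eluder dimension [25]. Dismissing refuted candidates from a list is Gold's identification by enumeration [12]. Tameness was linked to superlinear convergence in [4], for Newton's method with access to derivatives. Rates for a fixed instance, including arbitrarily slow ones, are the subject of universal learning [5]. Theorem 3 uses piecewise-polynomial approximation and hidden bumps, as in active learning of smooth boundaries [6].

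## B Missing Details in Sections 2 and 3

### B.1 Proof of Proposition 1

Write $f_{ab}=\langle u_R(a,\cdot)-u_R(b,\cdot),D\rangle$.

**(a)** Take $\Phi=\Delta$ and $G=\prod_{b\ne a}f_{ab}$. Where $G\ne0$, the signs of the factors are locally constant, and $a$ is chosen exactly when all of them are positive. This gives (T1), and Assumption 1 gives (T2).

**(b)** The boundary of $R_a$ in $\Delta$ is semialgebraic of dimension below $m-1$. It therefore lies in the zero set of a polynomial $G$ that is not identically zero on $\Delta$. Take $\Phi=\Delta$. Then (T1) holds, and (T2) holds because this zero set is nowhere dense in $\Delta$.

**(c)** Let $\Phi$ be the smallest face containing $\nu$. Take $G$ as in (a) near $\nu$ in $\Phi$, and extend it by orthogonal projection onto the affine hull of $\Phi$. Then (T1) holds as before. By continuity, $a$ is optimal at the belief $D(\nu)$, so it is uniquely optimal at some belief $\eta\in\Phi$. It is then uniquely optimal on the segment $(D(\nu),\eta]$. The preimage of this segment gives (T2).

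It remains to check the claims accompanying the proposition. Degeneracy requires $\max_{\eta\in\Phi}\min_{b\ne a}\langle u_R(a,\cdot)-u_R(b,\cdot),\eta\rangle=0$ for some $\Phi$ and $a$. Adding a constant to $u_R(a,\cdot)$ shifts this quantity by that constant, so degenerate utilities form a null set.

Grether's rule has an inverse of the same form. Under probability weighting, the unique preimage of $\eta$ is $(w^{-1}(c\eta(\omega)))_\omega$, for the unique $c$ that makes the entries sum to one. Both rules are thus continuous face-preserving bijections of $\Delta$, and hence homeomorphisms. ∎

### B.2 Proof of Proposition 2

Identify a belief with the probability of state $1$. Let $\mu_0=1/4$, let the sender's utility be $\mathbf 1\{a=1\}$, and let the receiver choose action $1$ when his distorted belief is at least $1/2$. He then chooses it exactly when $\nu\ge\theta$, where $\theta=\frac14+\frac1{4\alpha}\in[\frac12,1]$. Formula (1) applies with $\lambda(\nu)=\nu/\theta$. Let $Z$ be the total cost over $T$ rounds.

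Call a round *low* if $\nu_t<1/2$, a *failure* if $1/2\le\nu_t<\theta$, and a *success* otherwise. These cost at least $\nu_t$, $1/2$ and $\nu_t-\theta$, respectively. The variables $\nu_t-1/4$ are bounded martingale differences, so $\sum_t\nu_t\ge T/5$ except with probability $O(1/T)$.

Fix all the randomness, so that the run depends only on $\theta$. Suppose that $\sum_t\nu_t\ge T/5$ and $Z\le\frac14\ln\ln T$, with $T$ large. Then at least $T/6$ rounds are not low, and there are $k\le\frac12\ln\ln T$ failures. The failures split the successes into blocks $0,\dots,k$. Let $n_i$ be one plus the size of block $i$, so that $\sum_in_i\ge T/6$. Put

$$H=\lceil\ln T\rceil,\qquad P_i=\prod_{j<i}(2n_j)^2 .$$

Some $i$ has $n_i\ge H^2P_i$. Otherwise $2H^2P_{i+1}\le(2H^2P_i)^3$ for each $i$. This gives $n_i\le(2H^2)^{3^k}=T^{o(1)}$, which contradicts $\sum_in_i\ge T/6$.

For such an $i$, the tuple $(n_0,\dots,n_{i-1})$ determines all the feedback through the first $H^2P_i-1$ successes of block $i$. It therefore determines their posteriors. The smallest of these exceeds $\theta$ by at most $Z/(H^2P_i-1)\le2/(HP_i)$. So $\theta$ lies in an interval of that length determined by the tuple. Summed over all finite tuples, these lengths total at most

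$$\frac2H\sum_{i\ge0}\Big(\frac{\pi^2}{24}\Big)^i\le\frac4H .$$

By Fubini's theorem, $\int\Pr_\theta(Z\le\frac14\ln\ln T)\,d\theta=O(1/\ln T)$. By Markov's inequality, the integrand is at least $1/2$ whenever $\mathrm{Reg}_T\le\frac18\ln\ln T$. Thus the set of such $\theta$ has measure tending to zero. The set of $\theta$ for which this regret bound holds at all large $T$ is therefore null. ∎

## C Missing Details in Section 4

### C.1 Geometric facts

Fix the receiver's quasi-analytic class $C^M$. Start from the semialgebraic sets and the graphs of $C^M$ functions restricted to compact boxes. A set is *definable* if it is obtained from these by finitely many Boolean operations, products and projections. A map is definable if its graph is. The definable sets form a polynomially bounded o-minimal structure [24]. We use three standard consequences.

- **(F1) Triangulation** [9, Chapter 8]. For definable $Z\subseteq X$, there are a finite simplicial complex $\mathcal K$ and a definable homeomorphism $\Theta:|\mathcal K|\to X$ such that $\Theta^{-1}(Z)$ is a union of open simplices.
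- **(F2) Łojasiewicz inequality** [10]. Let $f,g\ge0$ be continuous and definable on a compact set, with $g=0$ wherever $f=0$. Then there is an integer $\ell\ge1$ such that, for all small $t>0$, $f\le t^\ell$ implies $g<t$.
- **(F3) No flat points** [21]. A smooth definable function on a connected open set is identically zero if it and all its derivatives vanish at one point.

### C.2 Proof of Lemma 2

The set $\{(\nu,\langle u_S(a,\cdot),\nu\rangle):a\in A,\ \nu\in\overline{R_a}\}$ is compact. Its convex hull is therefore compact and contains $(\mu_0,\mathrm{OPT})$. So there are finitely many actions $a_i$, posteriors $\nu_i^*\in\overline{R_{a_i}}$ and weights $p_i^*>0$ with

$$\sum_ip_i^*\nu_i^*=\mu_0,\qquad\sum_ip_i^*\langle u_S(a_i,\cdot),\nu_i^*\rangle=\mathrm{OPT}. \tag{2}$$

Let $\Phi_i,W_i,G_i$ be given by Definition 1 at $\nu_i^*$. Choose a closed rational box inside $W_i$ with $\nu_i^*$ in its interior, and let $P_i$ be its intersection with $\Phi_i$.

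The polytope $P_i$ has rational vertices $e_0,e_1,\dots$. It is the image of a cube under the nested convex combination $(1-x_1)e_0+x_1((1-x_2)e_1+\cdots)$. Use separate coordinates for each of these maps $\nu_i$. Use one further coordinate for each $p_i$, ranging affinely over $[p_0,1]$, where $p_0\le\min_ip_i^*$ is a positive rational.

This defines a chart. Put $G(x)=\prod_iG_i(\nu_i(x))$, which is smooth and definable on a slightly larger cube. Part 1 follows from (T1).

By (T2), each $\nu_i^*$ is a limit of points of $P_i\cap R_{a_i}$ at which $G_i\ne0$. Along these points, with weights $p_i^*$, equation (2) shows that $c\to1$ and $F\to\mathrm{OPT}$. This gives part 2. ∎

### C.3 Proof of Proposition 3

Suppose step 5 has been executed $J$ times. Each added vertex $b$ was clear, so it multiplied $\det\Sigma$ by $1+\psi(b)^\top\Sigma^{-1}\psi(b)\ge h^{-2}$. The entries of $\psi$ have absolute value at most one, so $\operatorname{tr}\Sigma\le\kappa(1+J)$. Hence

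$$h^{2K\kappa-2J}\le\det\Sigma\le(1+J)^\kappa .$$

At $J=2K\kappa$ this contradicts admissibility. So step 2 is executed at most $2K\kappa$ times.

There are at most $(2/\delta)^n\le N^{2n(K+1)}$ vertices. By Lemma 1, one iteration makes at most $(L+1)^n+2n(K+1)h^{-1/2}$ queries, and at most $1+2n(K+1)$ of them fail. Multiplying by $2K\kappa$ and using admissibility finishes the proof. ∎

### C.4 Two lemmas about the good chart

The first lemma says that a near-optimal point can be improved along a short path that stays polynomially far from $\{G=0\}$.

**Lemma 3.** There are $L_0$ and $\epsilon_0>0$ such that the following holds for all $L\ge L_0$ and all $h,\gamma,\epsilon\in(0,\epsilon_0]$ with $\epsilon\le h^L$. Suppose $x\in S$, $\mathrm{gap}(x)\le h^L$ and $|G(x)|\ge\gamma$. Then a continuous path in $S$, staying within $h$ of $x$, leads from $x$ to a point $y$ such that

$$\mathrm{gap}(y)\le\epsilon,\qquad|G(y)|\ge\epsilon^L,\qquad|G|\ge\min(\gamma,\epsilon)^L\ \text{ along the path}.$$

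*Proof.* Apply (F1) to $Z=\{G=0\}$. Write $x=\Theta\xi$, with $\xi$ in the open simplex $\sigma$. The function $G\circ\Theta$ does not vanish on the connected set $\sigma$, so $\Theta(\sigma)\subseteq S$. By continuity, $\mathrm{gap}\circ\Theta\ge0$ on $\bar\sigma$.

Let $Y$ be the zero set of $\mathrm{gap}\circ\Theta$ in $\bar\sigma$. If $Y$ is empty, the gap is bounded below on $\Theta(\bar\sigma)$. There are finitely many simplices, so a small $\epsilon_0$ excludes this case.

The zero set of $G\circ\Theta$ in $\bar\sigma$ is a union of closed proper faces. For each such face, take the total barycentric weight of a point outside that face. Let $w$ be the minimum of these functions and the constant $1$. Then $w$ is concave and has the same zero set as $G\circ\Theta$. At the barycenter $\beta$ it is at least $1/(n+1)$.

Measure distance on $\bar\sigma$ in barycentric coordinates. By (F2), one exponent $\ell$, common to all the simplices, gives the following for all small $t$ and all $\zeta,\zeta'\in\bar\sigma$:

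- (i) If $|\zeta-\zeta'|\le t^\ell$, then $|\Theta\zeta-\Theta\zeta'|\le t$ and $|F(\Theta\zeta)-F(\Theta\zeta')|\le t$.
- (ii) If $\mathrm{gap}(\Theta\zeta)\le t^\ell$, then $\operatorname{dist}(\zeta,Y)\le t$.
- (iii) If one of $|G(\Theta\zeta)|$ and $w(\zeta)$ is at least $t$, then the other is at least $t^\ell$.

Set $L_0=\ell(\ell+1)$. By (ii), some $\zeta\in Y$ lies within $h^{\ell+1}$ of $\xi$. Let $\eta=(1-\epsilon^\ell)\zeta+\epsilon^\ell\beta$ and $y=\Theta\eta$. Take the image under $\Theta$ of the segment $[\xi,\eta]$ as the path.

By (i), $\mathrm{gap}(y)\le\epsilon$. Also $|\eta-\xi|\le h^{\ell+1}+\epsilon^\ell\le h^\ell$, so the path stays within $h$ of $x$.

By (iii), $w(\xi)\ge\gamma^\ell$. By concavity, $w(\eta)\ge\epsilon^\ell/(n+1)\ge\epsilon^{\ell+1}$, and so $w\ge\min(\gamma,\epsilon)^{\ell+1}$ on the whole segment. Applying (iii) again gives both bounds on $|G|$. Since $G$ does not vanish on the path, the path lies in $S$. ∎

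**Lemma 4.** For every sufficiently large $L$ there is $\rho_0>0$ such that, whenever $\rho\le\rho_0$ and $y+\rho\{0,\dots,L\}^n\subseteq X$, some point $q$ of this set has $|G(q)|\ge\rho^L$.

*Proof.* By Lemma 2, $G$ is not identically zero. By (F3) and compactness, there are $j$ and $c>0$ such that at every $y\in X$ some derivative of $G$ of order at most $j$ has absolute value at least $c$.

Consider the degree-$j$ Taylor polynomial of $u\mapsto G(y+\rho u)$ at $0$. It has a coefficient of size $\Omega(\rho^j)$. No nonzero polynomial of degree at most $j$ vanishes on all of $\{0,\dots,j\}^n$. By equivalence of norms, the Taylor polynomial therefore has absolute value $\Omega(\rho^j)$ somewhere on that grid. The remainder there is $O(\rho^{j+1})$, and these estimates are uniform in $y$. Any $L>j$ works. ∎

### C.5 Proof of Proposition 4

Fix $L\ge2$ large enough for Lemmas 3 and 4. Hidden constants below depend on the chart, $G$ and $L$, but not on $h$ or the state. We take $h$ sufficiently small throughout.

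**Part 1.** By Lemma 2, fix a point of $S$ with $G\neq0$ and gap at most $\epsilon_0^L$. Apply Lemma 3 at this point, with radius $\epsilon_0$ and $\epsilon=h^{L+1}$. We obtain $y\in S$ with $\mathrm{gap}(y)\le h^{L+1}$ and $|G(y)|\ge h^{L(L+1)}$.

Let $x_0$ be a nearest point of $X\cap\delta\mathbb Z^n$. On the segment from $y$ to $x_0$, we have $|G|\ge h^{L(L+1)}-O(\delta)\ge h^{2L^3}$. So $x_0\in S$, and $\mathrm{gap}(x_0)\le h^{L+1}+O(\delta)\le h^L$.

**Part 2.** We proceed in three steps.

*Step 1: vertices far from $\{G=0\}$ stay clear.* Let $\theta$ be the coefficient vector of the Taylor polynomial of $G$ at $x$ of degree below $K$. Then $\|\theta\|=O(1)$, and at every vertex

$$G(z)=\langle\theta,\psi(z)\rangle+O(\delta).$$

Each vertex $b$ added in step 5 lies in $S$ and has a neighbor outside $S$. By Lemma 2, $G$ vanishes somewhere on the edge between them. Hence $\langle\theta,\psi(b)\rangle=O(\delta)$. Fewer than $2K\kappa$ vertices are added, so $\theta^\top\Sigma\theta=O(\delta^2)$ at all times.

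If $z$ is not clear, the Cauchy–Schwarz inequality gives

$$|G(z)|\le\sqrt{\theta^\top\Sigma\theta}\,\sqrt{\psi(z)^\top\Sigma^{-1}\psi(z)}+O(\delta)=O(h^{3L^4-1}).$$

Thus every vertex with $|G|\ge\frac12h^{2L^4}$ is clear throughout the phase.

*Step 2: a much better stencil is always reachable.* Take $q\in Q$ with $|G(q)|\ge h^{2L^3}$. Apply Lemma 3 at $q$ with $\gamma=h^{2L^3}$ and $\epsilon=h^{3L}$. We obtain a path within $2h$ of $x$ on which $|G|\ge h^{2L^4}$. Its endpoint $y$ has $\mathrm{gap}(y)\le h^{3L}$ and $|G(y)|\ge h^{3L^2}$.

Round the path to a path of adjacent vertices that starts at $q$ and stays within $O(\delta)$ of it. By Step 1, all these vertices are clear.

Now consider the box of points of $X$ within $(L+1)\rho$ of $y$. On it, $|G|\ge h^{3L^2}-O(\rho)\ge\frac12h^{2L^4}$, so its vertices are clear. They form a connected set, which contains the end of the rounded path and a whole stencil $Q(\hat y)$.

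So $\hat y$ is eligible every time the algorithm executes step 2, and $\mathrm{gap}(\hat y)\le h^{3L}+O(\rho)$. In particular, the phase does not abort.

*Step 3: the output is good.* By Proposition 3, the phase returns some $(x',Q(x'))$ with $Q(x')\subseteq S$ and $F(x')\ge F(\hat y)$. Every point of $Q(x')$ has gap at most

$$h^{3L}+O(\rho)\le(h^2)^L.$$

By Lemma 4, one of these points has $|G|\ge\rho^L=(h^2)^{2L^3}$. The output is therefore good at scale $h^2$. ∎

## D Missing Details in Section 5

In both lower bounds the sender's utility is $\mathbf 1\{a=1\}$. Runs against different receivers use the same randomness.

### D.1 Proof of Theorem 2, part 2

**Narrow bumps.** We use the following result [14, Theorem 1.3.5]. For a summable sequence $c_0\ge c_1\ge\cdots>0$, there is a smooth $u\ge0$ with integral one, supported in $[0,\sum_jc_j]$, such that $|u^{(k)}|\le2^k/(c_0\cdots c_k)$ for all $k$.

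Take $c_j=M_{j-1}/M_j$ for $j\ge j_0$, and $c_j=c_{j_0}$ for $j<j_0$. The ratios $M_{j-1}/M_j$ are nonincreasing and summable, so the length of the support tends to zero as $j_0\to\infty$. Also $|u^{(k)}|\le C2^kM_k$ for a constant $C$ depending on $j_0$. Thus every open interval supports a nonzero bump with these bounds, and scaling makes $C$ as small as we like.

**The instance.** Let $\Omega=\{0,1,2\}$ with the uniform prior, and let $\mathbf e_\omega$ denote the unit vectors. Put

$$D(\nu)=\tfrac12(\mu_0+\nu)+\tfrac12\,b(\nu(1))\,(\mathbf e_0-\mathbf e_2),\qquad b=\sum_{j\ge1}b_j .$$

Here $b_j\ge0$ is a nonzero bump with $|b_j^{(k)}|\le\eta2^{-j}2^kM_k$, for a small $\eta>0$. It is supported in an interval

$$I_j\subset J_j=(\tfrac12+2^{-j-1},\ \tfrac12+2^{-j}),$$

chosen below. Then $D$ is of class $C^M$ and maps $\Delta$ into $\Delta$.

Let $u_R(1,\cdot)=(1,1,-5)$ and $u_R(0,\cdot)=0$, with ties going to action $0$. The receiver takes action $1$ exactly when $\nu(2)<b(\nu(1))$. Moving from a tie toward $\mathbf e_2$ makes action $0$ strictly optimal, so Assumption 1 holds.

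If $b(t)>0$, the posterior $(1-t,t,0)$ induces action $1$ and can be given weight $1/(3t)$. Such values of $t$ approach $1/2$, and $V(\nu)\le2\nu(1)$ everywhere. So $\mathrm{OPT}=2/3$, and (1) applies with $\lambda(\nu)=2\nu(1)$.

**Hiding the bumps.** Choose $T_1<T_2<\cdots$ with $g(T_j)\le2^{-j}T_j/6$. Given $b_1,\dots,b_{i-1}$, run the algorithm with horizons $T_1,\dots,T_i$ against the receiver defined by $b_1+\dots+b_{i-1}$.

These runs have finitely many rounds in total. So, among sufficiently many disjoint subintervals of $J_i$, one has probability at most $2^{-i}/6$ of containing some realized $\nu_t(1)$. Choose it as $I_i$.

Now fix $j$ and the horizon $T_j$. With probability at least $5/6$, for every $i\ge j$ the run against $b_1+\dots+b_{i-1}$ avoids $I_i$. On this event all these runs coincide. They avoid every $I_i$ with $i\ge j$, so they also coincide with the run against $b$.

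In that run, action $1$ occurs only when $\nu_t(1)>\frac12+2^{-j}$. Each round therefore costs at least $2^{-j}\nu_t(1)$. Since $\mathbb E\,\nu_t(1)=1/3$ and $\nu_t(1)\le1$,

$$\mathrm{Reg}_{T_j}\ge2^{-j}T_j\big(\tfrac13-\tfrac16\big)\ge g(T_j). \qquad\blacksquare$$

### D.2 Proof of Theorem 3, part 1

**The algorithm.** Let $w=T^{-1/(d+s)}$, and let $\delta\in(w^s/2,w^s]$ be a power of $2$. The vertices are the points of $\Delta\cap\delta\mathbb Z^\Omega$. Two are adjacent if they differ by $\delta(\mathbf e_\omega-\mathbf e_{\omega'})$.

Partition $\Delta$ into cells by a grid of side $w$. Let $\psi(z)$ list the monomials of degree below $s$, centered at a fixed point of the cell containing $z$. For each cell and each ordered pair of actions $a\ne b$, keep a matrix $\Sigma_{ab}$, initially $\delta^2I$.

First observe the action at every point of a coarse dyadic grid that has $O(\log T)$ points and mesh tending to zero. Call these points *anchors*.

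A vertex $z$ is *$a$-clear* if $\psi(z)^\top\Sigma_{ab}^{-1}\psi(z)\ge1$ for all $b\ne a$, using the matrices of its cell. It is *$a$-reachable* if a path of $a$-clear vertices joins it to an anchor that induced $a$. Repeat the following steps.

1. Over pairs $(a,z)$ with $z$ being $a$-reachable, maximize $\sum q_{a,z}\langle u_S(a,\cdot),z\rangle$ subject to $q\ge0$ and $\sum q_{a,z}z\le\mu_0$. Take a basic solution, which has at most $m$ positive weights.
2. Observe the action at each posterior used. If all actions are as intended, play the completed scheme in all remaining rounds.
3. Otherwise, bisect an $a$-clear path to a failed posterior. This finds adjacent vertices $z,z'$ with $a^\star(z)=a$ and $a^\star(z')=b\ne a$. Add $\psi(z)\psi(z)^\top$ to the matrix $\Sigma_{ab}$ of the cell containing $z$.

**Exploration regret.** Each update at least doubles a determinant. As in Appendix C.3, each matrix is therefore updated $O(\log T)$ times.

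With $f_{ab}$ as in Appendix B.1, an update requires $f_{ab}(z)\ge0\ge f_{ab}(z')$. So $z$ lies within $\delta$ of $\{f_{ab}=0\}$. By Assumption 1, $u_R(a,\cdot)\neq u_R(b,\cdot)$. This zero set is thus the image, under the Lipschitz map $D^{-1}$, of a polytope of dimension at most $d$.

It follows that only $O(w^{-d})$ matrices are ever updated. Each iteration uses $O(\log T)$ observations, so exploration has expected regret $O(w^{-d}\log^2T)$.

**Commitment regret.** On each cell, $f_{ab}$ is within $O(\delta)$ of a polynomial of degree below $s$ with bounded coefficients. Step 1 of Appendix C.5 now applies with $O(\log T)$ stored points. It shows that a vertex which is not $a$-clear has $|f_{ab}|=O(\delta\sqrt{\log T})$ for some $b$.

For large $T$, each action $a$ with $R_a\ne\emptyset$ has a fixed anchor $z_a$ at which it is uniquely optimal. Let $\epsilon=\delta\log T$ and $\nu\in\overline{R_a}$. Consider the curve

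$$D^{-1}\big((1-t)D(\nu)+tD(z_a)\big),\qquad t\in[\epsilon,1].$$

Along it, every $f_{ab}$ is $\Omega(\epsilon)$ and positive. Rounding the curve to vertices gives an $a$-clear path for large $T$. So some $a$-reachable vertex lies within $O(\epsilon)$ of $\nu$.

Replace each posterior in (2) by such a vertex, and multiply the weights by $1-O(\epsilon)$. This gives a feasible solution of value $\mathrm{OPT}-O(\epsilon)$ in every iteration. The total regret is

$$O(w^{-d}\log^2T+T\delta\log T)=O(T^{d/(d+s)}\log^2T). \qquad\blacksquare$$

### D.3 Proof of Theorem 3, part 2

**The instance.** Let $\Omega=\{1,\dots,m\}$ and $\mu_0(1)=1/4$, with the remaining mass spread equally. The receiver takes action $1$ exactly when $D(\nu)(1)\ge1/2$. Use the affine coordinates

$$x=\nu(1),\qquad y=(\nu(\omega)-\nu(m))_{1<\omega<m}\in\mathbb R^d .$$

Let $\chi$ be a smooth cutoff that equals $1$ on $[0.4,0.5]$ and is supported in $(1/3,2/3)$. Define $D(x,y)=(x+\chi(x)f(y),\,y)$, where $f\ge0$ has small $C^1$ norm and is supported in a small cube around $0$.

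Then $D$ is a diffeomorphism of $\Delta$ that fixes a neighborhood of the boundary, and Assumption 1 holds. The receiver takes action $1$ exactly when $x\ge\frac12-f(y)$.

Put $\theta^*=\frac12-\max f\geq0.4$. An accepted posterior with $x=\theta^*$ can be given weight $1/(4\theta^*)$. Indeed, it then uses at most about half of the prior mass of each other state. So (1) applies with $\lambda=x/\theta^*$.

**Nested bumps.** Fix a smooth $\phi:\mathbb R^d\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^d$ and is supported in $(-1,1)^d$. For a small $\eta>0$, set

$$f=\sum_{j\ge1}\epsilon_j\,\phi\Big(\frac{y-c_j}{w_j}\Big),\qquad\epsilon_j=\eta2^{-j}w_j^{s_j}.$$

Taking $s_j=s$ makes $f$ of class $C^s$, and taking $s_j=j$ makes it smooth.

*Cube $j$* is $c_j+w_j(-1,1)^d$, and *plateau $j$* is $c_j+w_j[-\frac12,\frac12]^d$. Start with $c_0=0$ and a small $w_0$. Cube $j$ will be one of $N_j=\lfloor w_{j-1}/(2w_j)\rfloor^d$ disjoint cubes inside plateau $j-1$. Hence $\max f=\sum_j\epsilon_j$.

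**Stage $j$.** Put $n_j=\lfloor N_j/8\rfloor$ and $T_j=\lceil n_j/\epsilon_j\rceil$. The *base receiver* uses only the first $j-1$ bumps. His lowest threshold is $\theta=\frac12-\sum_{i<j}\epsilon_i$, attained on all of plateau $j-1$.

Call a round a *probe* if $y$ lies in that plateau and $0.4\le x<\theta$. The base receiver rejects every probe. Whatever later bumps are chosen, the final receiver differs from him only on probes in cube $j$.

Run the algorithm against the base receiver with horizon $T_j$. Choose as cube $j$ a candidate that is hit by one of the first $n_j$ probes with probability at most $n_j/N_j\le1/8$. When it is not hit, the run against the final receiver agrees with the base run through the $n_j$-th probe or the horizon, whichever comes first.

In the first case, there are $n_j$ rejected probes, each costing at least $1/2$. In the second, each round costs at least $x_t(1/\theta^*-1/\theta)\ge\epsilon_jx_t$. In both cases the total cost is at least $\frac{n_j}{2T_j}\sum_tx_t$. Since $\mathbb E\,x_t=1/4$ and $x_t\le1$,

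$$\mathrm{Reg}_{T_j}\ge\frac{n_j}2\Big(\frac14-\frac18\Big)=\frac{n_j}{16}.$$

With the earlier stages fixed and $w_j\to0$, we have $n_j\asymp w_j^{-d}$ and $T_j\asymp w_j^{-d-s_j}$. So $n_j$ is of order $T_j^{d/(d+s_j)}$. Under either hypothesis on $g$, we can choose $w_j$ small enough that $T_j>T_{j-1}$ and $n_j/16\ge g(T_j)$. ∎
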